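\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Im{\operatorname{Im}}
\def\add{\operatorname{add}}
\def\tr{\operatorname{Tr}}
\def\pd{\operatorname{pd}}
\def\id{\operatorname{id}}
\def\depth{\operatorname{depth}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}

\begin{document}

\title[Embeddings into modules of finite $C$-dimension]
{Embeddings into modules of finite $C$-dimension:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a semidualizing module over a commutative Noetherian local
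ring. Takahashi, Yassemi and Yoshino proved that $C$ is dualizing exactly
when all finitely generated modules embed into modules of finite
$C$-dimension, and that it is enough to test one specific module. We give
a short proof of their theorem from textbook facts. The point is that an
embedding of the test module is a cycle representing a class in a Tor
module that vanishes. It is therefore a boundary, and this forces a Bass
number of $C$ to be zero.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $(R,\m,k)$ is a commutative Noetherian local ring.
Modules are finitely generated unless we say otherwise; this convention
does not apply to injective resolutions and complexes built from them.

Two classical results detect the Gorenstein property by means of
embeddings. The first comes from \cite[Proposition 2.6]{ABr}.

\begin{thm}[Auslander--Bridger]
All $R$-modules are submodules of free modules if and only if $R$ is
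Artinian and Gorenstein.
\end{thm}

The second, \cite[Theorem 2]{F}, allows any dimension.

\begin{thm}[Foxby]
Suppose that $R$ is Cohen--Macaulay. All $R$-modules are submodules of
modules of finite projective dimension if and only if $R$ is Gorenstein.
\end{thm}

Given a module $C$, write $\add C$ for the class of direct summands of
the modules $C^{\oplus r}$, $r\ge0$. A module $X$ has \emph{finite
$C$-dimension} if it has a resolution
\[
0\to C_n\to\cdots\to C_1\to C_0\to X\to0
\]
with every $C_i$ in $\add C$. Our subject is the following common
extension of the two results above, \cite[Theorem 1.3]{TYY}. The remaining
terminology is explained in Section 2.

\begin{thm}[Takahashi--Yassemi--Yoshino]\label{main}
For a semidualizing $R$-module $C$ with $t=\depth_RC$, the three
conditions below are equivalent, and each implies that $R$ is
Cohen--Macaulay.
\begin{enumerate}[\rm(1)]
\item $C$ is dualizing.
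\item Each $R$-module embeds into a module of finite $C$-dimension.
\item $\tr\Omega^tk\otimes_RC$ embeds into a module of finite
$C$-dimension.
\end{enumerate}
\end{thm}

The proof in \cite{TYY} deduces $\Ext_R^{t+1}(k,C)=0$ from (3) by
combining the Auslander--Bridger grade criterion for $n$-torsionfreeness,
a spectral sequence, a lifting lemma, and a computation of the kernel of a
biduality map. It is completed by theorems of
Fossum--Foxby--Griffith--Reiten \cite{FFGR}, Sharp \cite{S} and Foxby
\cite{F}. The only other proof we know of is Otake's
\cite[Corollary 2.4]{O}, for the case $C=R$. It goes through the
$(t+1)$-torsionfreeness of $\Omega^t\tr\Omega^tk$, and relies on the
Auslander--Bridger approximation theorem and on results of Ma\c{s}ek,
Iyama and Roberts.

The proof given here needs none of these tools. We keep from \cite{TYY}
the intermediate goal $\Ext_R^{t+1}(k,C)=0$, but reach it in one step: an
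embedding of $\tr\Omega^tk\otimes_RC$ into $X$ represents a class in
$\Tor^R_{t+1}(k,\Hom_R(C,X))$, and this module is zero by the
Auslander--Buchsbaum formula. An ascending chain of annihilators then
yields both that $C$ is dualizing and that $R$ is Cohen--Macaulay.

The contribution of this note is the shortcut just described. It is a
variant of the familiar description of homomorphisms modulo projectives as
$\Tor_1$ against a transpose; see \cite{ABr} and \cite[Lemma 3.9]{Y}. The
other ingredients are known, and we prove them so that no work is left to
the references. For Lemma \ref{pd}, see \cite{G} and
\cite[Theorem 2.11]{TW}. Lemma \ref{gap} is a consequence of
\cite[Theorem (1.1)]{FFGR} and \cite[Theorem (3.11)]{S}; our argument
adapts the standard proof that a local ring with a nonzero finitely
generated injective module is Artinian. The implication
(1)$\Rightarrow$(2) goes back to \cite[Theorem 1]{F} and \cite{ABu}. We
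obtain it from Grothendieck biduality \cite[Chapter V]{H} by truncating a
complex, a standard device in the theory of Cohen--Macaulay approximations
(compare \cite{Bu}).

\section{Proof of Theorem \ref{main} and its consequences}

\begin{defn}
A module $C$ is \emph{semidualizing} if the homothety map
$R\to\Hom_R(C,C)$ is bijective and $\Ext_R^{>0}(C,C)=0$. It is
\emph{dualizing} if in addition $\id_RC<\infty$.
\end{defn}

Apart from general homological algebra, we use four facts from \cite{BH}.
Let $M\ne0$ be a module and $\y=y_1,\dots,y_n$ a sequence in $\m$.
\begin{enumerate}[\rm(a)]
\item If $\pd_RM<\infty$, then $\pd_RM=\depth R-\depth_RM$
\cite[1.3.3]{BH}.
\item The sequence $\y$ is $M$-regular if and only if the Koszul complex
$K(\y;M)$ has zero homology in positive degrees \cite[1.6.19]{BH}.
\item If $\y$ is regular on $R$ and on $M$, then
$\Ext_R^{n+i}(k,M)\cong\Ext_{R/(\y)}^i(k,M/\y M)$ for $i\ge0$
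\cite[3.1.16]{BH}.
\item $\id_RM=\sup\{i\mid\Ext_R^i(k,M)\ne0\}$ \cite[3.1.14]{BH}.
\end{enumerate}

Fix a semidualizing module $C$ of depth $t$ and a maximal $C$-regular
sequence $\x=x_1,\dots,x_t$ in $\m$. Put $S=R/(\x)$ and $D=C/\x C$. As
$\x$ is maximal, $k$ embeds into $D$.

\begin{lem}\label{pd}
The sequence $\x$ is $R$-regular and $\depth R=t$. If $X$ has finite
$C$-dimension, then $\pd_R\Hom_R(C,X)\le t$.
\end{lem}

\begin{proof}
Break a finite resolution of $X$ by modules in $\add C$ into short exact
sequences. Starting from the left end, we see that $\Ext_R^{>0}(C,-)$
vanishes on all the modules that occur. Thus $\Hom_R(C,-)$ turns this
resolution into a finite free resolution of $\Hom_R(C,X)$.

In particular, it turns the resolution $K(\x;C)$ of $D$ into a resolution
$K(\x;R)$ of $\Hom_R(C,D)$. So $\x$ is $R$-regular by (b), and
$S\cong\Hom_R(C,D)$. A composite $C\twoheadrightarrow k\hookrightarrow D$
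is a nonzero element of $\Hom_R(C,D)$ killed by $\m$. Hence $\depth R=t$,
and the last assertion follows from (a).
\end{proof}

\begin{lem}\label{gap}
If $\Ext_R^{t+1}(k,C)=0$, then $R$ is Cohen--Macaulay and $C$ is
dualizing.
\end{lem}

\begin{proof}
By (c) we have $\Ext_S^1(k,D)=0$, so $\Ext_S^1(-,D)$ vanishes on
$S$-modules of finite length. With $\n=\m S$, applying $\Hom_S(-,D)$ to
$0\to\n^j/\n^{j+1}\to S/\n^{j+1}\to S/\n^j\to0$ therefore gives an exact
sequence
\[
0\to(0:_D\n^j)\to(0:_D\n^{j+1})\to\Hom_S(\n^j/\n^{j+1},D)\to0.
\]
Since $D$ is Noetherian, the first map is bijective for large $j$. Since
$k$ embeds into $D$, it follows that $\n^j/\n^{j+1}=0$. Thus $S$ is
Artinian, and $R$ is Cohen--Macaulay. Now all ideals of $S$ have finite
colength, so $D$ is an injective $S$-module by Baer's criterion. By (c)
and (d), $\id_RC\le t$.
\end{proof}

We recall the test module in (3). Let
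\[
F=(\cdots\to F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0\to0)
\]
be a resolution of $k$ by free modules of finite rank. The $t$-th syzygy
of $k$ and its transpose are
\[
\Omega^tk=\Coker d_{t+1},\qquad
\tr\Omega^tk=\Coker\Hom_R(d_{t+1},R).
\]
We do not require $F$ to be minimal. Any free presentation of a $t$-th
syzygy of $k$ can be spliced into such an $F$, so every choice of
$\tr\Omega^tk$ is covered.

\begin{proof}[Proof of Theorem \ref{main}]
(3)$\Rightarrow$(1): Let $G=\Hom_R(F,C)$, with differentials
$\partial^i\colon G^i\to G^{i+1}$. Right exactness of the tensor product
gives $\tr\Omega^tk\otimes_RC\cong\Coker\partial^t$. So (3) provides a
module $X$ of finite $C$-dimension and a map
\[
f\colon G^{t+1}\to X\quad\text{with}\quad\Ker f=\Im\partial^t.
\]
As $f\partial^t=0$, the map $f$ is a cycle of degree $t+1$ in the complex
\[
\Hom_R(G,X)\cong F\otimes_R\Hom_R(C,X).
\]
(The isomorphism sends $a\otimes u$ to $\varphi\mapsto u(\varphi(a))$; it
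is bijective because each $F_i$ is free of finite rank.) The homology in
this degree is $\Tor^R_{t+1}(k,\Hom_R(C,X))$, which is zero by Lemma
\ref{pd}. Hence $f=g\partial^{t+1}$ for some $g\colon G^{t+2}\to X$, and
\[
\Ker\partial^{t+1}\subseteq\Ker f=\Im\partial^t.
\]
This says that $\Ext_R^{t+1}(k,C)=0$. By Lemma \ref{gap}, $C$ is dualizing
and $R$ is Cohen--Macaulay.

(1)$\Rightarrow$(2): Let $M$ be a module, $Q$ a resolution of $M$ by free
modules of finite rank, and $I$ a bounded injective resolution of $C$. The
complex $\Hom_R(M,I)$ is bounded and has finitely generated cohomology.
So there is a quasi-isomorphism $P\to\Hom_R(M,I)$, where $P$ is a complex
of free modules of finite rank with $P^i=0$ for $i\gg0$. The functors
$\Hom_R(P,-)$, $\Hom_R(-,I)$ and $Q\otimes_R-$ preserve
quasi-isomorphisms, and $R\to\Hom_R(I,I)$ is a quasi-isomorphism because
$C$ is semidualizing. Setting $T=\Hom_R(P,C)$, we get a chain of
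quasi-isomorphisms
\begin{align*}
T&\simeq\Hom_R(P,I)\simeq\Hom_R(\Hom_R(M,I),I)
  \simeq\Hom_R(\Hom_R(Q,I),I)\\
 &\cong Q\otimes_R\Hom_R(I,I)\simeq Q\simeq M,
\end{align*}
where the isomorphism holds because $I$ is bounded and each $Q_i$ is free
of finite rank. Each $T^i$ lies in $\add C$, and $T^i=0$ for $i\ll0$.
Since $T$ is exact in negative degrees, the module
$X=\Coker(T^{-1}\to T^0)$ has finite $C$-dimension. It contains
$H^0(T)\cong M$.

Finally, (3) is a special case of (2).
\end{proof}

In the proof of (3)$\Rightarrow$(1), nothing was used about $X$ except the
vanishing of one Tor module. For $C=R$ we thus recover
\cite[Corollary 2.4]{TYY}, with one further equivalent condition.

\begin{cor}\label{gor}
With $t=\depth R$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is Gorenstein.
\item Each $R$-module embeds into a module of finite projective dimension.
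\item $\tr\Omega^tk$ embeds into an $R$-module $X$, not necessarily
finitely generated, such that $\Tor^R_{t+1}(k,X)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(2), and (a) gives
(2)$\Rightarrow$(3). For (3)$\Rightarrow$(1), run the first part of the
proof of Theorem \ref{main} with $C=R$, using the hypothesis on $X$ in
place of the bound on projective dimension.
\end{proof}

The second application in \cite{TYY} follows as well.

\begin{cor}
Under the conditions of Corollary \ref{gor}, each $R$-module embeds into a
finitely generated module of finite injective dimension.
\end{cor}

\begin{proof}
Since $\id_RR<\infty$, a module with a finite free resolution has finite
injective dimension. Now use Corollary \ref{gor}(2).
\end{proof}

\end{document}
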